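# A short proof of Stokman's orthogonality and norm theorem for BC-type basic hypergeometric polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Stokman [S2] proved orthogonality relations and norm formulas for the Koornwinder polynomials with respect to a complex measure and a positive, partially discrete measure. He did the same for their $q$-Racah, little $q$-Jacobi and big $q$-Jacobi degenerations. These are Theorems 2.6, 5.7, 4.3, 6.4 and 7.5 of the arXiv version. We state them as one theorem and prove it for the full parameter ranges.

The theorem is not new; the proof is. It assumes no result about orthogonal polynomials and no integral or series evaluation. Earlier proofs have three hard parts, and we replace each of them.

1. **The norms on the torus.** Orthogonality is due to Koornwinder [K], the total mass to Gustafson [G], and the norms to van Diejen [vD] and Sahi [Sa], through Pieri formulas and double affine Hecke algebras. Stokman takes this theory as input. Rains gave a proof by interpolation polynomials [R1] and a second proof [R2], the shortest I know. In [R2], difference operators determine the norms up to a function of $t_0t_1t_2t_3$. That function is found by building integral operators from Gustafson's type I integral and proving that they act triangularly. Here it is found from **one residue at $t_0t_1=1$** (§5).

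2. **The discrete masses.** Stokman uses an induction along chains of contours, one parameter at a time. We keep the torus fixed, scale the parameters, and check that the claimed formula **does not jump** (§4). The same lemma supplies the residue in item 1.

3. **The $q$-Jacobi limits.** In [S2, §§8–9] every weight is followed through the limit and bounded uniformly. The known alternative combines [S1] and [SK] with separate evaluations of two $q$-Selberg integrals [A, TV, IF]. We follow **one atom** through the limit (§7), and obtain both $q$-Selberg integrals as consequences.

The following ingredients are borrowed, and all are proved again below.

- The operator $D$ is Koornwinder's.
- The operators $S_I$ and the reduction to a function of $t_0t_1t_2t_3$ are from [R2]; see [KM] for one variable.
- Rains uses a residue at $t_0t_1=1$ for type I integrals in [R3].
- The telescoping identity (8) and the passage to $q$-Racah polynomials are from [S2]; those polynomials were first studied in [vDS].
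- Taking limits through $D$ is from [SK], and the cancellation at the origin in §7 is from [S1].

## 2. The theorem

Fix $q,t\in(0,1)$ and write $t=q^\tau$. Put $(a_1,\dots,a_m)_k=\prod_j\prod_{0\le i<k}(1-a_jq^i)$ for $k\le\infty$. Signs $\pm$ in an argument mean the product over all choices.

Let $\mathcal A_n$ be the algebra of Laurent polynomials in $z_1,\dots,z_n$ invariant under the group $W$ of permutations and inversions of the variables. For a partition $\lambda$ with at most $n$ parts, let $m_\lambda$ and $\tilde m_\lambda$ be the orbit sums of $z^\lambda$ under $W$ and $S_n$. On $\mathbb Z^n$, write $\mu\le\lambda$ if $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$. Call $m_\lambda+\sum_{\mu<\lambda}c_\mu m_\mu$ *monic of degree $\lambda$*.

A linear functional $F$ *has norms $h_\lambda$* if some monic basis satisfies $F(P_\lambda P_\mu)=\delta_{\lambda\mu}h_\lambda$. If no $h_\lambda$ vanishes, this basis is unique, because
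$$P_\lambda=m_\lambda-\sum_{\mu<\lambda}\frac{F(m_\lambda P_\mu)}{h_\mu}P_\mu .\tag{1}$$
We use the same terms for symmetric polynomials, with $\tilde m_\lambda$ in place of $m_\lambda$.

### The Koornwinder data

Let $\mathbf t=(t_0,t_1,t_2,t_3)$ and $s=t_0t_1t_2t_3$. Let $\mathbb T$ be the unit circle and $d^*z=\prod_j dz_j/(2\pi i z_j)$. Put
$$w(x;\mathbf t)=\frac{(x^{\pm2})_\infty}{\prod_r(t_rx^{\pm1})_\infty},\qquad \delta(x,y)=\frac{(x^{\pm1}y^{\pm1})_\infty}{(tx^{\pm1}y^{\pm1})_\infty},\qquad \Delta(z)=\prod_iw(z_i)\prod_{i<j}\delta(z_i,z_j).$$
With $T_i$ the shift $z_i\mapsto qz_i$, define
$$D=\sum_i\big[\phi_i(z)(T_i-1)+\phi_i(z^{-1})(T_i^{-1}-1)\big],$$
$$\phi_i(z)=\frac{\prod_r(1-t_rz_i)}{(1-z_i^2)(1-qz_i^2)}\prod_{j\ne i}\frac{(1-tz_iz_j)(1-tz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)},$$
$$E_\lambda=\sum_i t^{i-1}(q^{-\lambda_i}-1)(1-sq^{\lambda_i-1}t^{2n-2i}).$$
With $Y_i=q^{\lambda_i}t^{n-i}$ and $G(u)=(u,qu)_\infty/(tu,qu/t)_\infty$, put
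$$M_\lambda(s)=\prod_i\frac{(sY_i^2/q,\,sY_i^2)_\infty}{(sY_i/q,\,qY_i)_\infty}\prod_{i<j}G(sY_iY_j/q)\,G(Y_i/Y_j),\qquad \mathcal N_\lambda=\frac{2^nn!\,M_\lambda(s)}{\prod_i\prod_{r<r'}(t_rt_{r'}Y_i)_\infty}.$$

Let $U\subset\mathbb C^4$ be the set where neither $s$ nor any $t_rt_{r'}$ ($r<r'$) lies in $[1,\infty)$. It is open and star-shaped about $0$, and it contains the domain $V$ of [S2].

The function $\mathcal N_\lambda$ is holomorphic and nonzero on $U$. Indeed, if $\lambda$ has $m$ zero parts, the factors $(st^k/q)_\infty$ involving only those parts cancel:
$$\prod_{0\le i\le j<m}(st^{i+j}/q)_\infty=\prod_{0\le j<m}(st^j/q)_\infty\prod_{0\le i<j<m}(st^{i+j+1}/q)_\infty .$$
Every other argument lies in $(0,1)$, or is $s$ or $t_rt_{r'}$ times a number in $(0,1]$.

Let $V_{AW}$ be the set of $\mathbf t$ whose non-real entries come in conjugate pairs and for which no $t_rt_{r'}$ ($r<r'$) lies in $[1,\infty)$. Then $V_{AW}\subset U$: if $s>0$, the parameters split into two pairs whose products lie in $(0,1)$.

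### The partially discrete functional

A *string from $p$* is a finite, possibly empty, sequence $y_j=pt^{j-1}q^{\nu_j}$ ($j\ge1$) with integers $0=\nu_0\le\nu_1\le\nu_2\le\cdots$. A *configuration* $\omega$ consists of one string from each $t_r$, with total length $l\le n$ and all entries of modulus $>1$.

For an entry $y=y_j$ of the string from $t_r$, put $k=\nu_j-\nu_{j-1}$ and
$$\beta_y=\frac{(y^{-2})_\infty}{(q)_\infty(q^{-k},q^{-k}y^2)_k\prod_{r'\ne r}(t_{r'}y^{\pm1})_\infty},\qquad B_y(x)=\frac{(x^{\pm1}/y)_\infty}{(tx^{\pm1}/y)_\infty\,(q^{-k}yx^{\pm1})_k}.$$
Let $K(\omega)$ be the product of

- $\beta_y$ over all entries $y$;
- $B_y(y')$ over all $y$ preceding $y'$ in one string;
- $\delta(y,y')$ over all unordered pairs of entries from different strings.

Put $w_\omega(x)=w(x)\prod_{y\in\omega}\delta(y,x)$. Stokman's functional is
$$J(f)=\sum_\omega\frac{2^l\,n!}{(n-l)!}\,K(\omega)\int_{\mathbb T^{n-l}}f(\omega,z)\prod_iw_\omega(z_i)\prod_{i<j}\delta(z_i,z_j)\,d^*z .\tag{2}$$
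For $\rho_i=t_0t^{i-1}$, the string $(\rho_1,\dots,\rho_l)$ has weight
$$K_l=\prod_{i\le l}\frac{(\rho_i^{-2})_\infty}{(q)_\infty\prod_{r=1}^3(t_r\rho_i^{\pm1})_\infty}\prod_{i<j\le l}\frac{(\rho_j^{\pm1}/\rho_i)_\infty}{(t\rho_j^{\pm1}/\rho_i)_\infty}.\tag{3}$$
The $q$-Racah weight is $Q_\nu(\rho)$, where $g_k(u)=(qu,tu)_k/(u,qu/t)_k$ and
$$Q_\nu(z)=\prod_i\bigg[\Big(\frac{q}{st^{2i-2}}\Big)^{\nu_i}\frac{(qz_i^2)_{2\nu_i}}{(z_i^2)_{2\nu_i}}\prod_{r}\frac{(t_rz_i)_{\nu_i}}{(qz_i/t_r)_{\nu_i}}\bigg]\prod_{i<j}g_{\nu_i+\nu_j}(z_iz_j)\,g_{\nu_j-\nu_i}(z_j/z_i).$$

### The $q$-Jacobi functionals

With $u=y/x$, put
$$h(x,y)=|x|^{2\tau}(1-u)\frac{(qu/t)_\infty}{(tu)_\infty},\qquad \Psi(u)=|u|^{2\tau-1}\frac{(tu,\,q/(tu))_\infty}{(qu/t,\,t/u)_\infty}.$$
For $u<0$ we have $\Psi(qu)=\Psi(u)>0$ and $h(y,x)=\Psi(u)h(x,y)$. In each of the two cases below, define
$$H(f)=\sum_{x\in X}\pi(x)f(x),\qquad \pi(x)=(1-q)^n\gamma\prod_i|x_i|\,v(x_i)\prod_{i<j}h(x_i,x_j),$$
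$$\tilde{\mathcal N}_\lambda=(1-q)^n(q)_\infty^{2n}\,M_\lambda(q^2ab)\prod_i\frac{\chi_i}{(qaY_i,\,qbY_i)_\infty}.$$

**Little case.** Here $0<a=q^\alpha<1/q$ and $b<1/q$. The set $X$ consists of the strings of length $n$ from $1$, and
$$v(x)=x^\alpha\frac{(qx)_\infty}{(qbx)_\infty},\qquad\gamma=t^{-2\tau\binom n3-(\alpha+1)\binom n2},\qquad\chi_i=(aq^{\lambda_i}t^{2n-2i})^{\lambda_i},$$
$$\mathbf t(\eta)=(1/\eta,\,-aq^{1/2},\,qb\eta,\,-q^{1/2}).$$

**Big case.** Here $c,d>0$. Either $-c/d<qa<1$ and $-d/c<qb<1$, or $a/c$ and $-b/d$ are non-real conjugates. We have $X=\bigsqcup_{j=0}^nX_j$, where a point of $X_j$ is a string of length $j$ from $c$ followed by a string of length $n-j$ from $-d$. On $X_j$ we take $\gamma=\gamma_j$, where
$$\gamma_0=\frac{t^{-2\tau\binom n3-\binom n2}d^{-2\tau\binom n2-n}}{\prod_{i=0}^{n-1}(-t^{-i}c/d,\,-qt^id/c)_\infty},\qquad\gamma_j=\gamma_{j-1}\prod_{m=1}^{n-j}\Psi(-t^{m-j}d/c).$$
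Finally,
$$v(x)=\frac{(qx/c,\,-qx/d)_\infty}{(qax/c,\,-qbx/d)_\infty},\qquad\chi_i=\frac{(cdt^{n-i})^{\lambda_i}q^{\binom{\lambda_i}2}}{(-qaY_id/c,\,-qbY_ic/d)_\infty},$$
$$\mathbf t(\eta)=(-d/\eta,\ c/\eta,\ qa\eta/c,\ -qb\eta/d).$$

Stokman writes $\tilde{\mathcal N}_\lambda$ with $q$-gamma functions. His $\epsilon$ is $q^{1/2}\eta$ in the little case and $(q/cd)^{1/2}\eta$ in the big case.

**Theorem.** *For each $\mathbf t\in U$ there is a monic basis $P_\lambda(z;\mathbf t)$ of $\mathcal A_n$, with $DP_\lambda=E_\lambda P_\lambda$, such that the following hold.*

**(A)** *Let $C=\{R(\theta)e^{i\theta}\}$ be a rectifiable closed curve, with $R>0$ continuous and $R(-\theta)=1/R(\theta)$, that encloses $t_0,\dots,t_3$. Then*
$$\int_{C^n}P_\lambda P_\mu\,\Delta\,d^*z=\delta_{\lambda\mu}\mathcal N_\lambda .$$

**(B)** *For $\mathbf t\in V_{AW}$, formula (2) defines a positive measure, the $P_\lambda$ have real coefficients, and $J(P_\lambda P_\mu)=\delta_{\lambda\mu}\mathcal N_\lambda$.*

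**(C)** *The $P_\lambda$ are rational in $(\mathbf t,t)$. Specialize $t_3=q^{-N}t^{1-n}/t_0$, where $N\in\mathbb N$. For $\lambda_1,\mu_1\le N$, the identity*
$$\sum_{0\le\nu_1\le\dots\le\nu_n\le N}(P_\lambda P_\mu)(\rho q^\nu)\,Q_\nu(\rho)=\delta_{\lambda\mu}\frac{\mathcal N_\lambda}{2^nn!\,K_n}$$
*holds in $\mathbb C(t_0,t_1,t_2,t)$. Common factors on the right are cancelled before specializing.*

**(D)** *In both $q$-Jacobi cases, $H$ has norms $\tilde{\mathcal N}_\lambda$. Its monic orthogonal basis is*
$$\tilde P_\lambda(x)=\lim_{\eta\downarrow0}\eta^{|\lambda|}P_\lambda(x/\eta;\mathbf t(\eta)).$$

By (1), the orthogonal bases in (A), (B) and (D) are unique.

## 3. Difference operators

When all $|t_r|<1$, write $\langle f\rangle_{\mathbf t}=\int_{\mathbb T^n}f\Delta\,d^*z$.

Let $I\subset\{0,1,2,3\}$ have $2+2e$ elements, where $e\in\{-1,0,1\}$, and put $t_I=\prod_{r\in I}t_r$. Let $t'_r=q^{1/2}t_r$ for $r\in I$, and $t_r'=q^{-1/2}t_r$ otherwise. Write $\lambda+e$ for the result of adding $e$ to all $n$ parts of $\lambda$. Define
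$$S_If(z)=\sum_{\sigma\in\{\pm1\}^n}\Phi_I(z^\sigma)f(q^{1/2}z^\sigma),\qquad\Phi_I(z)=\prod_i\frac{z_i^{-e}\prod_{r\in I}(1-t_rz_i)}{1-z_i^2}\prod_{i<j}\frac{1-tz_iz_j}{1-z_iz_j}.$$
Let $S'_{I^c}$ be the operator attached to the complement of $I$ and the parameters $\mathbf t'$.

**Lemma 1.** *The operators $D$ and $S_I$ preserve $\mathcal A_n$, with matrix entries polynomial in $(\mathbf t,t)$. Up to lower terms,*
$$Dm_\lambda=E_\lambda m_\lambda+\cdots,\qquad S_Im_\lambda=q^{-|\lambda|/2}\prod_i(1-t_IY_i)\;m_{\lambda+e}+\cdots,\tag{4}$$
*where $\lambda_n\ge1$ if $e=-1$. For small $\mathbf t$,*
$$\langle g\,Df\rangle_{\mathbf t}=\langle f\,Dg\rangle_{\mathbf t},\qquad\langle g\,S_If\rangle_{\mathbf t}=q^{ne/2}\langle f\,S'_{I^c}g\rangle_{\mathbf t'} .\tag{5}$$

*Proof.* By inversion symmetry, $T_if-f$ is divisible by $1-qz_i^2$. So $Df$ and $S_If$ are $W$-invariant rational functions whose only possible poles in $(\mathbb C^*)^n$ are simple ones along $z_i=\pm1$ and $z_i=z_j^{\pm1}$. An invariant function cannot have a simple pole along the mirror of a reflection. Hence both lie in $\mathcal A_n$.

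Expand the coefficients of the operators in powers of $z_2/z_1,\dots,z_n/z_{n-1},1/z_n$. Each of these variables lowers exponents in the dominance order, and the expansions have coefficients polynomial in $(\mathbf t,t)$. The leading terms of $\phi_i(z)$, $\phi_i(z^{-1})$ and $\Phi_I(z^\sigma)$ are
$$st^{2n-i-1}/q,\qquad t^{i-1},\qquad(z_1\cdots z_n)^e\prod_{i:\,\sigma_i=1}(-t_It^{n-i}).$$
This gives (4).

By $W$-invariance, $\langle g\,Df\rangle=2n\int\phi_1\Delta\,(T_1f-f)\,g\,d^*z$. The factors of $\phi_1\Delta$ that involve $z_1$ are
$$\frac{(q^2z_1^2,\,z_1^{-2})_\infty}{\prod_r(qt_rz_1,\,t_r/z_1)_\infty}\prod_{j>1}\frac{(qz_1z_j^{\pm1},\,z_j^{\pm1}/z_1)_\infty}{(qtz_1z_j^{\pm1},\,tz_j^{\pm1}/z_1)_\infty}.$$
This expression has no pole in $1\le|z_1|\le1/q$ and is invariant under $z_1\mapsto1/(qz_1)$. That substitution turns $g\,T_1f$ into $f\,T_1g$, which proves the first identity in (5).

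Likewise $\langle g\,S_If\rangle=2^n\int\Phi_I\Delta\,f(q^{1/2}z)\,g(z)\,d^*z$, and
$$\Phi_I\Delta=\prod_i\frac{z_i^{-e}(qz_i^2,\,z_i^{-2})_\infty}{\prod_r(q^{1/2}t_r'z_i,\,t_r/z_i)_\infty}\prod_{i<j}\frac{(qz_iz_j,\,1/(z_iz_j),\,(z_i/z_j)^{\pm1})_\infty}{(qtz_iz_j,\,t/(z_iz_j),\,t(z_i/z_j)^{\pm1})_\infty}.$$
Enlarge all radii together from $1$ to $q^{-1/2}$; no pole is met. Then substitute $z_i\mapsto q^{-1/2}/z_i$. This exchanges $\mathbf t$ with $\mathbf t'$, $e$ with $-e$, and $f$ with $g$, and produces the factor $q^{ne/2}$. ∎

For $\lambda\ne0$ we have $E_\lambda=A-Bs$ with $0<B\le A$, so $E_\lambda\neq0$ on $U$. By (4), for $\mathbf t\in U$ there is therefore **exactly one** functional $L$ on $\mathcal A_n$ with
$$L(1)=1,\qquad L\circ D=0.\tag{6}$$
Its values are found recursively from
$$E_\lambda L(m_\lambda)=-L(Dm_\lambda-E_\lambda m_\lambda).\tag{7}$$
They are holomorphic in $\mathbf t\in U$, continuous in $t$, and rational in $(\mathbf t,t)$. We will identify the functionals in (A) and (B) with $\mathcal N_0L$, and those in (C) and (D) with limits of multiples of $L$.

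## 4. Crossing the unit circle

Say that $\mathbf t$ is *on a wall* if $|t_rt^jq^k|=1$ for some $r$ and some integers $j,k\ge0$. Call $\mathbf t\in(\mathbb C^*)^4$ *generic* if the eight numbers $t_r^{\pm1}$ have distinct arguments, and no $|t_r|$ or $|t_r/t_{r'}|$ ($r\ne r'$) lies in $q^{\mathbb Z}t^{\mathbb Z}$. Generic points are dense in $\mathbb C^4$.

**Lemma 2.** *Let $\mathbf t$ be generic and $f\in\mathcal A_n$. Then $u\mapsto J_{u\mathbf t}(f)$, defined off the walls, extends to a real-analytic function on $(0,1]$. For small $u$ it equals $\langle f\rangle_{u\mathbf t}$.*

*Proof.* For small $u$ the only configuration is the empty one, which gives the last claim.

Given $\omega$, let $t_r^\omega$ be $t$ times the last entry of its $r$th string, or $t_r$ if that string is empty. The factors $(yx^{\pm1})_\infty/(tyx^{\pm1})_\infty$ of $\delta(y,x)$ telescope along each string, so
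$$w_\omega(x)=w(x;\mathbf t^\omega)\prod_{y\in\omega}B_y(x).\tag{8}$$
Each $B_y$ is holomorphic for $|y|^{-1}\le|x|\le|y|$. Also, $\beta_y$ is the residue at $y$ of $w(x)/x$ with $t_r$ replaced by $q^{-k}y$. Telescoping only the $r$th string, we see that appending an entry $y\in t_r^\omega q^{\mathbb Z_{\ge0}}$ to it gives
$$K(\omega,y)=K(\omega)\operatorname*{Res}_{x=y}\frac{w_\omega(x)}x .\tag{9}$$

Now use the parameters $u\mathbf t$. Only finitely many $u\in(0,1]$ give walls, and between them every term of (2) is analytic. At a wall $u_0$, genericity gives a single index $r$ and a single point $y=ut_rt^jq^k$ that crosses $\mathbb T$. It crosses outwards, away from $\pm1$.

Call a configuration $\omega$ that is present just before $u_0$ *active* if $l<n$ and $y\in t_r^\omega q^{\mathbb Z_{\ge0}}$. The configurations present just after $u_0$ are the old ones, together with $(\omega,y)$ for each active $\omega$. By (8), the term of an inactive $\omega$ is analytic at $u_0$.

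For an active $\omega$, the only poles of $w_\omega$ near $\mathbb T$ are simple ones at $y^{\pm1}$. Continue its term past $u_0$ by indenting $\mathbb T$ so that $y$ stays inside and $1/y$ stays outside. Do this within a thin annulus, where all $\delta(z_i,z_j)$ are holomorphic.

For $u>u_0$, undo the indentation. Each of the $n-l$ integrations becomes $\int_{\mathbb T}+\operatorname{Res}_y-\operatorname{Res}_{1/y}$. The two residue contributions are equal by inversion symmetry. Terms with residues in two variables vanish, since $\delta(y,y)=\delta(y,1/y)=0$.

What remains is the term of $\omega$ plus $2(n-l)$ copies of one residue. By (9), these copies make up exactly the term of $(\omega,y)$ in (2). ∎

## 5. The norm formula

**Proposition 3.** *For $\mathbf t\in U$, the functional $\mathcal N_0L$ has norms $\mathcal N_\lambda$, and its orthogonal basis satisfies $DP_\lambda=E_\lambda P_\lambda$. If all $|t_r|<1$, then $\mathcal N_0L=\langle\,\cdot\,\rangle_{\mathbf t}$.*

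*Proof.* We use induction on $n$; the case $n=0$ is trivial.

Until Step 3, let $t$ be transcendental over $\mathbb Q(q)$. Then the numbers $E_\lambda|_{s=0}$ are distinct. So whenever $|s|$ is small enough, depending on $\lambda$,
$$P_\lambda=\prod_{\mu<\lambda}\frac{D-E_\mu}{E_\lambda-E_\mu}\,m_\lambda\tag{10}$$
is a monic eigenfunction of $D$, holomorphic in $\mathbf t$. By (5), any two of these are orthogonal near $\mathbf t=0$. Put $h_\lambda=\langle P_\lambda^2\rangle$. We show that the germ of $h_\lambda/\mathcal N_\lambda$ at $\mathbf t=0$ is $1$.

**Step 1: the ratio depends only on $s$.** Let $e\in\{0,1\}$. Take $f=P_\lambda(\cdot\,;\mathbf t')$ and $g=P_{\lambda+e}(\cdot\,;\mathbf t)$ in (5). By (4),
$$h_{\lambda+e}(\mathbf t)\prod_i(1-t_IY_i)=h_\lambda(\mathbf t')\prod_i(1-q^{2e-1}t_{I^c}Y_i).$$
The numbers $\mathcal N_\lambda$ satisfy the same relation. For $e=0$ only their denominators $(t_IY_i,t_{I^c}Y_i)_\infty$ differ between the two sides. For $e=1$ only the denominators $(sY_i/q,qY_i)_\infty$ differ.

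Taking $e=0$, we find that $h_\lambda/\mathcal N_\lambda$ is invariant under $\mathbf t\mapsto\mathbf t'$ for every pair $I$. A monomial $\prod t_r^{k_r}$ has this invariance only if $k_0=k_1=k_2=k_3$. Hence $h_\lambda/\mathcal N_\lambda=R_\lambda(s)$ is a convergent power series in $s$.

Taking $e=1$ gives $R_{\lambda+1}(s)=R_\lambda(q^2s)$. So we may assume $\lambda=(\kappa,0)$.

**Step 2: one residue.** Let $g$ be any monic polynomial of degree $\lambda$. Near $\mathbf t=0$ we have $\langle P_\lambda g\rangle=R_\lambda(s)\mathcal N_\lambda$. By Lemma 2,
$$J(P_\lambda g)=R_\lambda(s)\,\mathcal N_\lambda\quad\text{for all generic }\mathbf t\text{ with }|s|\text{ small}.\tag{11}$$
Let generic points tend to a point with
$$1<t_0<\min(1/q,1/t),\qquad t_1=1/t_0,\qquad t_2,t_3\text{ small}.$$
The only configurations are $\emptyset$ and $(t_0)$, and the term of $\emptyset$ stays bounded. In the limit,
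$$(1-t_0t_1)K_1\to Z:=\frac1{(q,q,t_0t_2,t_0t_3,t_1t_2,t_1t_3)_\infty},\qquad w(x)\delta(t_0,x)\to w(x;\hat{\mathbf t}),$$
where $\hat{\mathbf t}=(tt_0,tt_1,t_2,t_3)$ lies in the open unit polydisc. Writing $\bar f=f(z_1,\dots,z_{n-1},t_0)$, we get
$$(1-t_0t_1)\,J(P_\lambda g)\to2nZ\,\langle\bar P_\lambda\,\bar g\rangle_{\hat{\mathbf t}} .$$

The polynomial $\bar m_\mu$ is a combination of those $m_{\mu'}$ for which $\mu'$ is $\mu$ with one entry deleted. Each such $\mu'$ satisfies $(\mu',0)\le\mu$, and $\bar m_{(\mu',0)}$ is monic of degree $\mu'$. So $f\mapsto\bar f$ maps the monic polynomials of degree $\lambda$ **onto** those of degree $\kappa$.

Choose $g$ with $\bar g=P_\kappa(\cdot\,;\hat{\mathbf t})$. Since $\bar P_\lambda$ is monic of degree $\kappa$, the induction hypothesis gives
$$(1-t_0t_1)\,J(P_\lambda g)\to2nZ\,\mathcal N_\kappa(\hat{\mathbf t}).$$

We check that $(1-t_0t_1)\mathcal N_\lambda$ has the same limit. Here $Y_n=1$ and $s=t_2t_3$, and the data in rank $n-1$ are $\hat s=t^2s$ and $\hat Y_i=Y_i/t$. The factors involving only $Y_n$, multiplied by $1-t_0t_1$, give $Z$. For $Y=Y_i$ with $i<n$,
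$$\frac{G(sY/q)\,G(Y)}{(sY/q,\,qY,\,t_0t_1Y,\,t_2t_3Y)_\infty}=\frac1{(tsY/q,\,qY/t,\,tY,\,sY/t)_\infty}=\frac1{(\hat s\hat Y/q,\,q\hat Y,\,\hat t_0\hat t_1\hat Y,\,\hat t_2\hat t_3\hat Y)_\infty}.$$
All other $q$-products are unchanged by putting on hats, and $2^nn!=2n\cdot2^{n-1}(n-1)!$.

So the two limits agree and are nonzero. By (11), $R_\lambda(t_2t_3)=1$ for all small $t_2,t_3$. Thus $R_\lambda=1$.

**Step 3: all parameters.** Near $\mathbf t=0$ we have $\langle Df\rangle=\langle f\,D1\rangle=0$ and $\langle1\rangle=\mathcal N_0$. By the uniqueness in (6), $\langle\,\cdot\,\rangle=\mathcal N_0L$ there.

For all $\mathbf t\in U$ and $t\in(0,1)$, define $P_\lambda$ by (1) with $F=\mathcal N_0L$ and $h_\mu=\mathcal N_\mu$. These polynomials are holomorphic in $\mathbf t$ and continuous in $t$. For transcendental $t$ they agree with (10) near $\mathbf t=0$. Each asserted identity now extends by the identity theorem in $\mathbf t$ and by continuity in $t$. ∎

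Since $\mathcal N_\mu/\mathcal N_0$ is rational in $(\mathbf t,t)$, so is $P_\lambda$. It is given by (10) wherever the denominators there are nonzero.

## 6. Proofs of (A), (B) and (C)

**Proof of (A).** For $0\le u\le1$, the points $ut_rq^k$ lie inside $C$ and their inverses lie outside. On $C^n$, a product $z_i^{\pm1}z_j^{\pm1}$ that is positive must equal $1$, so $\delta(z_i,z_j)$ has no pole there. Hence $\int_{C^n}f\Delta(z;u\mathbf t)\,d^*z$ is analytic in $u\in[0,1]$.

For small $u$, deform $C$ to $\mathbb T$ through the curves with radial functions $R^p$, $0\le p\le1$. For the same reasons, no pole is met. So the integral equals $\mathcal N_0L(f)$ at $u\mathbf t$ for small $u$, and therefore for $u=1$. Apply Proposition 3. ∎

In the same way, Lemma 2 and Proposition 3 give
$$J=\mathcal N_0L\quad\text{for generic }\mathbf t\in U.\tag{12}$$

**Proof of (B).** In $V_{AW}$, parameters of modulus $\ge1$ are real, and there is at most one of each sign. We first check that $K(\omega)$ is finite and positive.

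- Each of $(q^{-k},q^{-k}y^2)_k$ and $(q^{-k}yy'^{\pm1})_k$ is a product of $2k$ negative factors.
- The numbers $t_{r'}y^{\pm1}$ are $t_{r'}t_r$ times numbers in $(0,1]$. So they are less than $1$, or occur in non-real conjugate pairs.
- All other arguments are real and less than $1$.

On the torus, $w_\omega$ and $\delta$ are squared moduli, positive almost everywhere. By (8), the only denominator factors of $w_\omega$ that can vanish on $\mathbb T$ are $|1-x|^2$ and $|1+x|^2$, each occurring at most once. They cancel against $|1-x^2|^2$ in the numerator. Thus (2) is a finite positive measure.

If $\mathbf t\in V_{AW}$ is not on a wall, then (2) is continuous in a complex neighbourhood of $\mathbf t$. So (12) holds at $\mathbf t$.

If $\mathbf t$ is on a wall, approach it by $u\mathbf t$ with $u\uparrow1$. For $u$ near $1$ the configurations are those of $\mathbf t$, scaled by $u$. The integrands stay bounded, because $|1\pm x|\le2|1\pm ux|$ on $\mathbb T$. So (12) again holds at $\mathbf t$.

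Now apply Proposition 3. The coefficients of $P_\lambda$ are real by (1). ∎

**Proof of (C).** The rule $(q^{-k}/u)_k=(-u)^{-k}q^{-k(k+1)/2}(qu)_k$, applied factor by factor, gives
$$\Delta(zq^\nu)=Q_\nu(z)\Delta(z).$$
By (9), for a string $\rho q^\nu$ of length $l$, the weight $K(\rho q^\nu)$ is the iterated residue of $\Delta(z)/(z_1\cdots z_l)$ at $\rho q^\nu$. Each residue is at a simple pole, and $Q_\nu$ is regular at $\rho$ for generic $\mathbf t$. Substituting $z\mapsto zq^\nu$ gives
$$K(\rho q^\nu)=Q_\nu(\rho)\,K_l .$$

Take $t$ transcendental over $\mathbb Q(q)$. Choose a point with $t_3\rho_n=q^{-N}$ and $|t_1|,|t_2|,|t_3|<1$. For almost all such points, the following hold:

- the point is on no wall;
- $s\notin\mathbb R$, so the $E_\lambda$ are distinct and (10) is regular;
- all $Q_\nu(\rho)$ and all $K_l$ with $l<n$ are finite;
- $K_n$ has a pole, caused by the factor $(t_3\rho_n)_\infty$ in (3).

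Approach this point through generic points of $U$. Only strings from $t_0$ occur. Divide $J(P_\lambda P_\mu)=\delta_{\lambda\mu}\mathcal N_\lambda$ by $2^nn!K_n$. In the limit only the terms with $l=n$ survive.

These include every $\nu$ with $\nu_n\le N$, since $|\rho_nq^N|=1/|t_3|>1$. The others vanish, because $Q_\nu(\rho)$ contains $(q^{-N})_{\nu_n}$. On the right, the factors involving $t_0t_3$ alone combine to $\prod_i(t_0t_3t^{n-i})_{\lambda_i}$, which is finite and is nonzero for $\lambda_1\le N$.

This proves the identity at almost all such points, for a dense set of $t\in(0,1)$. Both sides are meromorphic and the left side is rational, so it holds in $\mathbb C(t_0,t_1,t_2,t)$. ∎

## 7. Proof of (D)

In both cases, $\mathbf t(\eta)\in V_{AW}$ for small $\eta>0$, and $s=q^2ab$ does not depend on $\eta$.

For $x\in X$ and $i<j$, the ratio $x_j/x_i$ is negative or lies in $(0,t]$. So $h(x_i,x_j)$ is positive and bounded; when $x_j/x_i<-1$, use $h(x,y)=h(y,x)/\Psi(y/x)$. Thus $\pi(x)>0$, and $\pi(x)$ is $O(\prod x_i^{\alpha+1})$ in the little case and $O(\prod|x_i|)$ in the big case. In particular, the sum defining $H$ converges absolutely.

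### Step 1: the algebraic limit

For $f_\eta\in\mathcal A_n$ of bounded degree, write $f_\eta\Rightarrow f$ if $f_\eta(x/\eta)\to f(x)$ on a dense open set of $x$. For example, $\eta^{|\lambda|}m_\lambda\Rightarrow\tilde m_\lambda$. By interpolation at finitely many points, $f_\eta\Rightarrow f$ implies that $f$ is a symmetric polynomial, and that the coefficients of $f_\eta$ in the basis $\eta^{|\lambda|}m_\lambda$ converge to those of $f$ in the basis $\tilde m_\lambda$.

Put $z=x/\eta$ in $D$. Its coefficients converge to those of
$$\tilde D=\sum_i\big[a_i^+(T_i-1)+a_i^-(T_i^{-1}-1)\big],$$
$$a_i^+=A^+(x_i)\prod_{j\ne i}t\,\frac{x_j-tx_i}{x_j-x_i},\qquad a_i^-=A^-(x_i)\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.$$
In the little case,
$$A^+(x)=-\frac ax(1-qbx),\qquad A^-(x)=1-\frac1x .$$
In the big case,
$$A^+(x)=-\frac{cd}{qx^2}\Big(1-\frac{qax}c\Big)\Big(1+\frac{qbx}d\Big),\qquad A^-(x)=\Big(1-\frac cx\Big)\Big(1+\frac dx\Big).$$

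Hence $\tilde D$ is triangular on symmetric polynomials, with the same diagonal entries $E_\lambda$. So there is exactly one functional $\tilde L$ with $\tilde L(1)=1$ and $\tilde L\circ\tilde D=0$. By (7),
$$f_\eta\Rightarrow f\quad\text{implies}\quad L(f_\eta)\to\tilde L(f).\tag{13}$$
Since $(u)_k\sim(-u)^kq^{\binom k2}$ as $u\to\infty$, we also have
$$\eta^{2|\lambda|}\frac{\mathcal N_\lambda}{\mathcal N_0}=\eta^{2|\lambda|}\frac{M_\lambda(s)}{M_0(s)}\prod_i\prod_{r<r'}(t_rt_{r'}t^{n-i})_{\lambda_i}\longrightarrow\frac{\tilde{\mathcal N}_\lambda}{\tilde{\mathcal N}_0}\ne0 .$$
Induction in (1), using (13), now shows that $\eta^{|\lambda|}P_\lambda\Rightarrow\tilde P_\lambda$ for some monic $\tilde P_\lambda$, and that
$$\tilde L(\tilde P_\lambda\tilde P_\mu)=\delta_{\lambda\mu}\,\tilde{\mathcal N}_\lambda/\tilde{\mathcal N}_0 .$$
By the uniqueness of $\tilde L$, it remains to prove $H\circ\tilde D=0$ and $H(1)=\tilde{\mathcal N}_0$.

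### Step 2: $H\circ\tilde D=0$

Let $x\in X$. If $T_ix\notin X$, then $x_{i+1}=tx_i$, so $a_i^+(x)=0$. If $T_i^{-1}x\notin X$, then $x_i=tx_{i-1}$ or $A^-(x_i)=0$, so $a_i^-(x)=0$. If $T_ix\in X$, then
$$\pi(x)\,a_i^+(x)=\pi(T_ix)\,a_i^-(T_ix).$$
This follows from the identities
$$\frac{q\,v(qx)}{v(x)}=\frac{A^+(x)}{A^-(qx)},\qquad\frac{h(qx,y)}{h(x,y)}=\frac{h(y,qx)}{h(y,x)}=t\,\frac{(y-tx)(qx-y)}{(y-x)(qx-ty)} .$$

Let $f$ be a symmetric polynomial, and sum over the finite set $X^\varepsilon=\{x\in X:\min_i|x_i|\ge\varepsilon\}$. The interior terms cancel in pairs, leaving
$$\sum_{x\in X^\varepsilon}\pi(x)\,\tilde Df(x)=\sum_i\ \sum_{x\in X^\varepsilon,\ |x_i|<\varepsilon/q}\pi(x)\,a_i^+(x)\big(f(T_ix)-f(x)\big).\tag{14}$$
We show that the right side tends to $0$ as $\varepsilon\to0$. On $X$, the product over $j$ in $a_i^+$ is bounded, and $f(T_ix)-f(x)=O(|x_i|)$.

In the little case each term is $O(\pi(x))$. So (14) is bounded by the tail of a convergent series.

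In the big case each term is $O(\prod_{j\ne i}|x_j|)$. Given $i$, the sign of $x_i$ and the other coordinates, at most one value of $x_i$ occurs. By dominated convergence, we may let $\varepsilon\to0$ with the other coordinates fixed. For small $\varepsilon$, the coordinate $x_i$ must then be last in its string. So the terms come in pairs
$$(\xi,u,\zeta)\in X_j,\qquad(\xi,\zeta,u')\in X_{j-1}.$$
Here $\xi$ and $\zeta$ are fixed strings from $c$ and $-d$, of lengths $j-1$ and $n-j$, and the moving coordinates $u>0>u'$ tend to $0$.

The factor $|x_i|\,a_i^+(x)(f(T_ix)-f(x))$ has opposite limits at these two points, because $A^+(x)\sim-cd/(qx^2)$ and $f$ is symmetric. The factor $\pi(x)/|x_i|$ has equal limits. Indeed, $\zeta_m/u\in-t^{m-j}(d/c)q^{\mathbb Z}$, so
$$\gamma_j\prod_mh(u,\zeta_m)=\gamma_{j-1}\prod_mh(\zeta_m,u).$$
Each pair therefore cancels in the limit. Thus $H\circ\tilde D=0$, and so $H=H(1)\tilde L$.

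### Step 3: one atom gives the total mass

By (B), $L=J/\mathcal N_0$ is a probability measure. Let $\mu_\eta$ be its image in $\mathbb R^n/S_n$ under $z_i\mapsto\eta(z_i+1/z_i)$. The $\mu_\eta$ are supported in one compact set. By (13) and Step 2, their moments converge to those of $\pi/H(1)$. By the Weierstrass theorem, they converge weakly to $\pi/H(1)$.

Let $x^*=\eta\rho$. This is $(1,t,\dots,t^{n-1})$ in the little case and $(-d,-dt,\dots,-dt^{n-1})$ in the big case. It is an isolated point of $X$ with nonzero coordinates.

Every point in the support of $\mu_\eta$ either has a coordinate of size $O(\eta)$, or comes from a configuration $\omega$ with $\eta\omega\in X$ and lies within $O(\eta)$ of $\eta\omega$. So for small $\eta$, a small fixed neighbourhood of $x^*$ meets this support only in the image of $\rho$, and that image tends to $x^*$. Weak convergence gives
$$\frac{\pi(x^*)}{H(1)}=\lim_{\eta\downarrow0}\frac{2^nn!\,K_n}{\mathcal N_0}.\tag{15}$$

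Both $\pi(x^*)$ and the limit are explicit. Put $\Pi=\prod_{i<j}(t^{j-i})_\infty/(t^{j-i+1})_\infty$. In the next formulas, factors in square brackets are present only in the big case. By (3),
$$\lim_{\eta\downarrow0}\frac{2^nn!\,K_n}{\mathcal N_0}=\frac{\Pi}{(q)_\infty^n\,M_0(s)}\prod_{i=0}^{n-1}(qat^i)_\infty\left[\frac{(-qbt^ic/d)_\infty}{(-t^{-i}c/d)_\infty}\right].$$
Writing $1-u=(u)_\infty/(qu)_\infty$ in $h$ and telescoping gives
$$\prod_{i<j}h(x_i^*,x_j^*)=|x_1^*|^{2\tau\binom n2}\,t^{2\tau\binom n3}\,\Pi\prod_{i=0}^{n-1}\frac{(q)_\infty}{(qt^i)_\infty}.$$
Therefore
$$\pi(x^*)=(1-q)^n(q)_\infty^n\,\Pi\prod_{i=0}^{n-1}\frac1{(qbt^i)_\infty}\left[\frac1{(-qat^id/c,\,-t^{-i}c/d)_\infty}\right].$$
Substituting in (15) gives $H(1)=\tilde{\mathcal N}_0$. Hence $H=\tilde{\mathcal N}_0\tilde L$, which proves (D) and completes the proof of the theorem. ∎
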